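\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\stepp}{\noindent $\bullet$\quad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Limit law for a non-selfadjoint star graph]{A short proof of the spectral limit law for a non-selfadjoint quantum star graph}
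\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Laplacian on a compact star graph whose central vertex carries a complex Robin condition. Rivi\`ere and Royer proved that the differences between its eigenvalues and the Kirchhoff eigenvalues have a limit distribution, which is atomic for commensurable lengths and absolutely continuous for rationally independent ones. We give a short and self-contained proof of their theorem. An elementary inequality for the cotangent confines the square root of each large eigenvalue to a square built on two consecutive Dirichlet frequencies, and an integral around this square computes the difference. The limit distribution then comes from Kac's counting formula, by the same argument for all lengths. As a by-product, the real parts of the eigenvalues interlace with the Dirichlet spectrum above an explicit threshold.
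\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum star graphs}

Let $N\geq 2$ and $\ell=(\ell_1,\dots,\ell_N)\in(0,+\infty)^N$. The star graph $\Gamma$ is obtained by gluing the intervals $[0,\ell_j]$ at their right endpoints, and its total length is $|\Gamma|=\ell_1+\dots+\ell_N$. Given $\alpha\in\C$, let $H_\alpha$ be the operator $(u_j)\mapsto(-u_j'')$ on $\bigoplus_j L^2(0,\ell_j)$, whose domain consists of the $u\in\bigoplus_j H^2(0,\ell_j)$ which satisfy the Dirichlet conditions $u_1(0)=\dots=u_N(0)=0$ and the Robin conditions
\begin{equation}\label{eq-vertex}
u_1(\ell_1)=\dots=u_N(\ell_N),\qquad \sum_{j=1}^N u_j'(\ell_j)+\alpha u_N(\ell_N)=0.
\end{equation}
The operator $H_0$ is the Kirchhoff Laplacian, and $H_\alpha$ is not selfadjoint unless $\alpha$ is real.

\subsection{Main results}

As we shall see, the spectrum of $H_\alpha$ is a sequence of eigenvalues $(\lambda_n(\alpha))_{n\geq1}$, which we list with algebraic multiplicities and by non-decreasing real parts. We set
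\[
\delta_n(\alpha)=\lambda_n(\alpha)-\lambda_n(0).
\]
The purpose of this note is to give a simple proof of the following result \cite[Th.~1.3]{RR}.

\begin{theorem}[Rivi\`ere--Royer]\label{th-main}
There is a probability measure $\mu_\ell$ on $[0,2/|\Gamma|]$ such that
\[
\lim_{n\to+\infty}\frac1n\sum_{k=1}^n f(\delta_k(\alpha))=\int f(s\alpha)\,d\mu_\ell(s)
\]
for all $\alpha\in\C$ and all continuous functions $f$ on $\C$. It has the following properties.
\begin{enumerate}[\rm (i)]
\item If all the ratios $\ell_j/\ell_1$ are rational, $\mu_\ell$ is a finite combination of Dirac masses and has an atom at $0$.
\item If $\ell_1,\dots,\ell_N$ are linearly independent over $\Q$, $\mu_\ell$ is absolutely continuous and its support is the whole interval $[0,2/|\Gamma|]$.
\end{enumerate}
\end{theorem}

The proof is organized around the function
\[
\psi(z)=-\sum_{j=1}^N\cot(z\ell_j)
\]
and its set of poles $\Tc=\bigcup_j(\pi/\ell_j)\Z$. Let $d_1\leq d_2\leq\cdots$ be the Dirichlet frequencies $k\pi/\ell_j$ ($k\geq1$, $1\leq j\leq N$), listed with repetitions, and let $d_0=0$. The gap $I_n=(d_{n-1},d_n)$ may be empty. When it is not, it contains $\tau_n=\sqrt{\lambda_n(0)}$ (see Lemma \ref{lem-H0}), and we set
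\[
s_n=\begin{cases}2/\psi'(\tau_n)&\text{if }I_n\neq\emptyset,\\ 0&\text{if }I_n=\emptyset.\end{cases}
\]
The measure $\mu_\ell$ will be the limit distribution of $(s_n)$. All the dependence on $\alpha$ is contained in the next statement.

\begin{proposition}\label{prop-shift}
Let $\alpha\in\C$, and let $m\geq1$ satisfy $4|\alpha|\leq d_m<d_{m+1}$. Then, for all $n>m$,
\[
d_{n-1}^2\leq\Re\lambda_n(\alpha)\leq d_n^2
\qquad\text{and}\qquad
|\delta_n(\alpha)-\alpha s_n|\leq 4|\alpha|^2\,\frac{d_n-d_{n-1}}{d_{n-1}}.
\]
\end{proposition}

\subsection{Related literature}

The only proof of Theorem \ref{th-main} known to us is the original one. The use of $\psi$ and the expansion $\delta_n(\alpha)=\alpha s_n+O(1/n)$ both come from there. For $\alpha>0$, the existence of a limit distribution was later extended to general compact graphs by Band, Schanz and Sofer \cite{BSS}, whose argument relies on selfadjointness.

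In \cite{RR}, the expansion is derived from Taylor estimates on disks around $\tau_n$ of radius proportional to $s_n$. One must then show that no eigenvalue has been missed. This is done by deforming $\alpha$, and it requires sectorial forms, an a priori bound on $\Im\lambda_n(\alpha)$, and an ergodic argument which prevents eigenvalues from escaping to infinity. Here these steps are replaced by Lemma \ref{lem-key}, which says that $|\psi|\geq1/2$ outside the squares whose diagonals are the gaps. The squares count the eigenvalues, order them, and serve as contours for computing $\delta_n(\alpha)$. Locating the eigenvalues of a rank one perturbation by the argument principle is of course standard, see for instance \cite{Davies,DH}, and the contour integral we use is the usual one for regularized traces. What matters in Lemma \ref{lem-key} is that the bound does not deteriorate when Dirichlet frequencies come close to each other.

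The idea of studying the spectrum of $H_0$ through the flow $t\mapsto t\ell$ on a torus is due to Barra and Gaspard \cite{BG}. In \cite{RR}, their measure is built on a stratified subset of a subtorus depending on $\ell$, the singular strata are estimated separately, and (ii) follows from the co-area formula. We avoid this geometry by counting the zeros of $\psi$ with the formula of Kac \cite{Kac}, and by using test functions which vanish near $s=0$ and therefore do not see the poles. For independent lengths, a version of Kac's formula and the reduction to Cauchy variables already appear in the work of Keating, Marklof and Winn \cite{KMW}. They obtain the limit law of the derivative of the secular function for a star with Neumann ends, and our expression for $\mu_\ell$ in case (ii) is essentially theirs.

\subsection{Organization of the paper}

Section \ref{sec-framework} contains the secular equation and the lower bound for $\psi$. The distribution of $(s_n)$ is obtained in Section \ref{sec-H0}. Section \ref{sec-localization}, which is independent of it, proves Proposition \ref{prop-shift}, and we conclude in Section \ref{sec-proof}. No result of the papers quoted above is used in the proofs.

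\section{Spectral framework and first properties}\label{sec-framework}

\subsection{The secular equation}

Write \eqref{eq-vertex} as $Bu=0$, where
\[
Bu=\Big(u_1(\ell_1)-u_2(\ell_2),\ \dots,\ u_{N-1}(\ell_{N-1})-u_N(\ell_N),\ \sum_{j}u_j'(\ell_j)+\alpha u_N(\ell_N)\Big)\in\C^N.
\]
The function $\varphi(\lambda,x)=\sin(x\sqrt\lambda)/\sqrt\lambda$ is entire in $\lambda$. Let $A(\lambda)$ be the matrix of the map $\beta\in\C^N\mapsto B\big((\beta_j\varphi(\lambda,\cdot))_j\big)$, and let $D_\alpha=\det A$. If we factor $\varphi(\lambda,\ell_j)$ out of the $j$-th column and then add all the other columns to the last one, we find
\begin{equation}\label{eq-secular}
D_\alpha(z^2)=\big(\alpha-z\psi(z)\big)\prod_{j=1}^N\frac{\sin(z\ell_j)}{z}.
\end{equation}
In particular $D_\alpha\not\equiv0$. When $D_\alpha(\lambda)\neq0$, variation of constants provides a compact inverse for $H_\alpha-\lambda$, so the spectrum consists of isolated eigenvalues. The next lemma is a classical property of boundary value problems (see \cite[Ch.~I]{Naimark}). We include a proof for completeness.

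\begin{lemma}\label{lem-mult}
The algebraic multiplicity of $\lambda_0\in\C$ as an eigenvalue of $H_\alpha$ is the order of vanishing of $D_\alpha$ at $\lambda_0$.
\end{lemma}

\begin{proof}
Let $L=-\partial_x^2-\lambda_0$, acting on each edge. Let $V$ be the space of smooth $u=(u_j)$ such that $(L^ku)(0)=0$ for all $k\geq0$ and $L^ku=0$ for large $k$. The generalized eigenfunctions are the $u\in V$ with $BL^ku=0$ for all $k\geq0$.

Let $\Pc$ be the space of $\C^N$-valued meromorphic germs at $\lambda_0$, modulo the holomorphic ones. For $b\in\Pc$, set $u^b_j(x)=\Res_{\lambda_0}b_j(\lambda)\varphi(\lambda,x)$. Applying $L$ to $u^b$ amounts to multiplying $b$ by $\lambda-\lambda_0$. Thus $u^b\in V$ and
\[
(L^ku^b)'(0)=\Res_{\lambda_0}(\lambda-\lambda_0)^kb(\lambda),\qquad
BL^ku^b=\Res_{\lambda_0}(\lambda-\lambda_0)^kA(\lambda)b(\lambda).
\]
By uniqueness for the Cauchy problem, $u\in V$ is determined by the finitely supported sequence $((L^ku)'(0))_{k\geq0}$. So the first identity shows that $b\mapsto u^b$ is an isomorphism from $\Pc$ onto $V$, and the second identifies the generalized eigenspace with the kernel of $A$ acting on $\Pc$. Up to holomorphic invertible factors on both sides, $A(\lambda)$ is equal near $\lambda_0$ to $\diag((\lambda-\lambda_0)^{\kappa_j})$ (Smith normal form). The kernel therefore has dimension $\sum_j\kappa_j$, which is the order of $\det A$ at $\lambda_0$.
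\end{proof}

\subsection{A lower bound for the secular function}

The key estimate takes place on the closed set
\[
\Omega=\{x+iy:\ \dist(x,\Tc)\leq|y|\}.
\]

\begin{lemma}\label{lem-key}
The zeros of $\psi$ are real. The function $1/\psi$ is holomorphic near $\Omega$, and $|1/\psi|\leq2$ on $\Omega$.
\end{lemma}

\begin{proof}
For $y\neq0$ we have
\[
\Im\psi(x+iy)=\sum_{j=1}^N\frac{\sinh(y\ell_j)\cosh(y\ell_j)}{\sin^2(x\ell_j)+\sinh^2(y\ell_j)}.
\]
All the terms have the sign of $y$, which gives the first claim. If moreover $x+iy\in\Omega$, then $x$ is within $|y|$ of $(\pi/\ell_j)\Z$ for some $j$, so
\[
|\sin(x\ell_j)|\leq|y|\ell_j\leq|\sinh(y\ell_j)|.
\]
The $j$-th term alone then has modulus at least $\frac12\coth(|y|\ell_j)>\frac12$. Finally, the real points of $\Omega$ are those of $\Tc$. Each of them is a simple pole of $\psi$, because the residues $-1/\ell_j$ cannot cancel, so $1/\psi$ vanishes there.
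\end{proof}

\subsection{Comparison with the Dirichlet frequencies}

The number of $n\geq1$ with $d_n\leq t$ is $\sum_j\lfloor t\ell_j/\pi\rfloor$. Hence
\begin{equation}\label{eq-dn}
d_n/n\to\pi/|\Gamma|\qquad\text{and}\qquad d_n-d_{n-1}\leq\pi/\ell_1.
\end{equation}
On $\R\setminus\Tc$ we have
\begin{equation}\label{eq-derivative}
\psi'(t)=\sum_{j=1}^N\ell_j\big(1+\cot^2(t\ell_j)\big)\geq|\Gamma|,
\end{equation}
so $\psi$ is an increasing diffeomorphism from each non-empty gap onto $\R$.

\begin{lemma}\label{lem-H0}
If $I_n\neq\emptyset$, then $\tau_n$ is the zero of $\psi$ in $I_n$. Otherwise, $\tau_n=d_{n-1}=d_n$.
\end{lemma}

\begin{proof}
We read the zeros of $D_0$ from \eqref{eq-secular}. First, $D_0(0)=\prod_j\ell_j\cdot\sum_j\ell_j^{-1}\neq0$. Next, $\psi$ is odd, its zeros are real, and it has one simple zero in each non-empty gap. Finally, if $d>0$ occurs $p\geq1$ times in $(d_n)$, then the product in \eqref{eq-secular} vanishes to order $p$ at $d$ while $\psi$ has a simple pole. So $D_0$ vanishes to order $p-1$ at $d^2$, and $p-1$ is the number of $n$ with $d_{n-1}=d_n=d$. We have found one zero for each $n\geq1$, in non-decreasing order, and there are no others.
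\end{proof}

\section{Eigenvalues of \texorpdfstring{$H_0$}{H0} and Kac's formula}\label{sec-H0}

For $t\in\R\setminus\Tc$ and $\xi\in\R^N$ we set
\[
X(t)=\big(-\cot(t\ell_j)\big)_{1\leq j\leq N},\qquad
\sigma(\xi)=\sum_{j=1}^N\xi_j,\qquad
W(\xi)=\sum_{j=1}^N\ell_j(1+\xi_j^2),
\]
so that $\psi=\sigma\circ X$ and $\psi'=W\circ X$. We begin with a form of the Kronecker--Weyl theorem.

\begin{lemma}\label{lem-mean}
Let $G$ be continuous and compactly supported on $\R^N$. Then $G\circ X$, extended by $0$ on $\Tc$, is uniformly continuous on $\R$ and has a mean value
\[
M(G)=\lim_{T\to+\infty}\frac1T\int_0^TG(X(t))\,dt.
\]
If the lengths are linearly independent over $\Q$, then
\[
M(G)=\int_{\R^N}G(\xi)p(\xi)\,d\xi,\qquad\text{where}\quad p(\xi)=\prod_{j=1}^N\frac1{\pi(1+\xi_j^2)}.
\]
\end{lemma}

\begin{proof}
The function $\tilde G(\theta)=G(-\cot\theta_1,\dots,-\cot\theta_N)$ extends by $0$ to a continuous function on $(\R/\pi\Z)^N$, and $G(X(t))=\tilde G(t\ell)$. For $\kappa\in\Z^N$, the mean value of $t\mapsto e^{2it\kappa\cdot\ell}$ is $1$ if $\kappa\cdot\ell=0$ and $0$ otherwise. Approximating $\tilde G$ uniformly by trigonometric polynomials, we see that $M(G)$ exists, and that for independent lengths it is the average of $\tilde G$ over the torus. It remains to substitute $\xi_j=-\cot\theta_j$.
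\end{proof}

For $\e>0$, let $\chi_\e\geq0$ be a continuous function supported in $[-\e,\e]$, with integral $1$. Note that $s_n\in J:=[0,2/|\Gamma|]$ by \eqref{eq-derivative}.

\begin{proposition}\label{prop-distribution}
There is a probability measure $\mu_\ell$ on $J$ such that $\frac1n\sum_{k=1}^nF(s_k)$ tends to $\int F\,d\mu_\ell$ for all $F\in C(J)$. If $F$ vanishes near $0$, then
\begin{equation}\label{eq-kac}
\int F\,d\mu_\ell=\frac{\pi}{|\Gamma|}\lim_{\e\to0}M\big(F(2/W)\,W\,\chi_\e(\sigma)\big).
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $F$ vanishes near $0$. Then $G=F(2/W)$ and $G_\e=G\,W\chi_\e(\sigma)$ are continuous and compactly supported on $\R^N$. Let $\omega$ be the modulus of continuity of $G\circ X$. If $I_k\neq\emptyset$, then $\chi_\e(\psi(t))\psi'(t)\,dt$ is a probability measure on $I_k$, and by \eqref{eq-derivative} it is supported within $\e/|\Gamma|$ of $\tau_k$. Since $F(s_k)=G(X(\tau_k))$, we get
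\[
\Big|F(s_k)-\int_{I_k}G_\e(X(t))\,dt\Big|\leq\omega(\e/|\Gamma|).
\]
This also holds if $I_k=\emptyset$, as both terms on the left are then zero. Summing over $k$ and using \eqref{eq-dn}, we obtain
\[
\limsup_{n\to+\infty}\Big|\frac1n\sum_{k=1}^nF(s_k)-\frac{\pi}{|\Gamma|}M(G_\e)\Big|\leq\omega(\e/|\Gamma|).
\]
Letting $\e\to0$ shows that the averages form a Cauchy sequence, whose limit is the right-hand side of \eqref{eq-kac}.

Together with the constants, the functions which vanish near $0$ span a dense subspace of $C(J)$. The averages thus converge for every $F\in C(J)$. Their limit is a positive linear form which takes the value $1$ at $F=1$, that is, a probability measure.
\end{proof}

\section{Localization and ordering of the eigenvalues}\label{sec-localization}

Let
\[
Q_n=\{x+iy:\ x-y\in I_n\ \text{and}\ x+y\in I_n\}
\]
be the open square with diagonal $I_n$. A point $x+iy$ lies outside $\Omega$ exactly when the segment $[x-|y|,x+|y|]$ avoids $\Tc$. Hence $\C\setminus\Omega$ is the disjoint union of the squares $\pm Q_n$, $n\geq1$, and their boundaries lie in $\Omega$.

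\begin{proof}[Proof of Proposition \ref{prop-shift}]
By \eqref{eq-secular} we have
\[
g(z):=\frac{D_\alpha(z^2)}{D_0(z^2)}=1-w(z),\qquad\text{where}\quad w(z)=\frac{\alpha}{z\psi(z)}.
\]
By Lemma \ref{lem-key}, $w$ is holomorphic near $\Omega_m=\{z\in\Omega:|z|\geq d_m\}$, and
\begin{equation}\label{eq-w}
|w(z)|\leq\frac{2|\alpha|}{|z|}\leq\frac12\qquad\text{on }\Omega_m.
\end{equation}
Therefore $D_\alpha(z^2)$ and $D_0(z^2)$ vanish to the same order at each point of $\Omega_m$. By the argument principle, they also have the same number of zeros inside any simple closed contour drawn in $\Omega_m$.

\medskip
\stepp \emph{Counting.} The circle $|z|=d_m$ lies in $\Omega_m$, since on this circle $0\leq d_m-|x|\leq|y|$. As $\tau_m\leq d_m<\tau_{m+1}$, the operator $H_\alpha$ has exactly $m$ eigenvalues in the disk $|\lambda|\leq d_m^2$ (multiplicities are given by Lemma \ref{lem-mult}).

Now let $n>m$. If $I_n\neq\emptyset$, then $\partial Q_n\subset\Omega_m$ and $D_0(z^2)$ has only the simple zero $\tau_n$ in $Q_n$. So $D_\alpha(z^2)$ has exactly one zero $z_n$ in $Q_n$, and it is simple. If $I_n=\emptyset$, we set $z_n=\tau_n\in\Omega_m$. The region $|z|>d_m$ is covered by $\Omega_m$ and the squares $\pm Q_n$ with $n>m$. The remaining eigenvalues of $H_\alpha$ are thus the $z_n^2$, $n>m$, with the correct multiplicities.

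\medskip
\stepp \emph{Ordering.} If $z_n=x+iy\in Q_n$, then
\[
\Re(z_n^2)=(x-y)(x+y)\in(d_{n-1}^2,d_n^2),
\]
while $z_n^2=d_{n-1}^2=d_n^2$ if $I_n=\emptyset$. So these real parts are non-decreasing, and two of them agree only if the eigenvalues do. They exceed $d_m^2$ because $I_{m+1}\neq\emptyset$. This proves that $\lambda_n(\alpha)=z_n^2$ for $n>m$, together with the interlacing.

\medskip
\stepp \emph{The shift.} If $I_n=\emptyset$, then $\delta_n(\alpha)=0=s_n$. Otherwise, the residue theorem and an integration by parts give
\[
\delta_n(\alpha)=z_n^2-\tau_n^2=\frac1{2i\pi}\oint_{\partial Q_n}z^2\,\frac{g'(z)}{g(z)}\,dz=-\frac1{2i\pi}\oint_{\partial Q_n}2z\log(1-w(z))\,dz,
\]
with the principal branch of the logarithm. On the other hand,
\[
\alpha s_n=\frac{2\alpha}{\psi'(\tau_n)}=\frac1{2i\pi}\oint_{\partial Q_n}\frac{2\alpha}{\psi(z)}\,dz=\frac1{2i\pi}\oint_{\partial Q_n}2z\,w(z)\,dz.
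\]
For $|w|\leq\frac12$ we have $|\log(1-w)+w|\leq|w|^2$, so by \eqref{eq-w} the integrands $-2z\log(1-w)$ and $2zw$ differ by at most $8|\alpha|^2/d_{n-1}$. Since $\partial Q_n$ has length $2\sqrt2\,(d_n-d_{n-1})$ and $8\sqrt2/\pi<4$, the estimate follows.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\subsection{The limit measure}

Let $\alpha\in\C$ and let $f$ be continuous on $\C$. By Proposition \ref{prop-shift} and \eqref{eq-dn}, $\delta_k(\alpha)-\alpha s_k\to0$. As $(s_k)$ is bounded, $f(\delta_k(\alpha))-f(\alpha s_k)\to0$. The first assertion of Theorem \ref{th-main} is then Proposition \ref{prop-distribution} for $F(s)=f(s\alpha)$.

\subsection{Commensurable lengths}

In case (i), choose $T>0$ such that $T\ell_j\in\pi\Z$ for all $j$, and let $P=T|\Gamma|/\pi$. Then $\psi$ is $T$-periodic and $d_{n+P}=d_n+T$ for $n\geq0$. So $(s_n)$ is $P$-periodic, and $\mu_\ell$ is the average of the Dirac masses at $s_1,\dots,s_P$. The frequency $d_P=T$ is repeated $N\geq2$ times, hence $I_P=\emptyset$ and $s_P=0$. This proves (i).

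\subsection{Independent lengths}

In case (ii), consider on the hyperplane $E=\{\sigma=0\}\subset\R^N$ the measure
\[
d\nu=\frac{\pi}{|\Gamma|}\,W(\xi)\,p(\xi)\,d\xi_1\cdots d\xi_{N-1}.
\]
For each $j$ we may use $(\xi_k)_{k\neq j}$ as coordinates on $E$, with Jacobian $\pm1$. In these coordinates, $\pi(1+\xi_j^2)p(\xi)$ is a product of $N-1$ Cauchy densities and has integral $1$. Hence $\nu(E)=\sum_j\ell_j/|\Gamma|=1$.

If $F\in C(J)$ vanishes near $0$, then $F(2/W)Wp$ is continuous and compactly supported. So \eqref{eq-kac} and Lemma \ref{lem-mean} yield
\[
\int F\,d\mu_\ell=\frac{\pi}{|\Gamma|}\lim_{\e\to0}\int_{\R^N}F(2/W)\,Wp\,\chi_\e(\sigma)\,d\xi=\int_EF(2/W)\,d\nu.
\]
The two extreme terms also agree for $F=1$, hence for all $F\in C(J)$. Thus $\mu_\ell$ is the image of $\nu$ under
\[
\frac2W=\frac{2}{|\Gamma|+r^2},\qquad\text{where}\quad r(\xi)=\Big(\sum_{j=1}^N\ell_j\xi_j^2\Big)^{1/2}.
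\]
Now $r$ is a Euclidean norm on $E$, $\dim E\geq1$, and $\nu$ has a positive density. In polar coordinates we see that the image of $\nu$ under $r$ is absolutely continuous, with a positive density on $(0,+\infty)$. Since $r\mapsto2/(|\Gamma|+r^2)$ is a diffeomorphism from $(0,+\infty)$ onto $(0,2/|\Gamma|)$, the measure $\mu_\ell$ is absolutely continuous, with a positive density on $(0,2/|\Gamma|)$. This proves (ii) and completes the proof of Theorem \ref{th-main}. \qed

\end{document}
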